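\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\zvol}{0-vol}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\TO}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short Proofs of Resonance Density Bounds]{Short Proofs of the Resonance Density Bounds for Covers of Schottky Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

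\begin{abstract}
Pohl and Soares proved two theorems on the resonances of the finite covers of a Schottky surface: a two-sided Weyl-type bound in large disks, and an improved fractal Weyl bound in boxes which, relative to the degree, decays exponentially in the length of the shortest periodic geodesic. We give short proofs of both. The lower Weyl-type bound is read off from the third derivative of the logarithm of the Selberg zeta function, without the wave trace formula. The bound in boxes follows from a telescoping sum, a product of $2\times2$ matrices and the mean value inequality. It needs neither Bergman kernels nor topological pressure, and it comes with explicit exponents.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

On a hyperbolic surface of finite area, the constant in the Weyl law is proportional to the area, so passing to a cover multiplies it by the degree. Pohl and Soares~\cite{PS} established two counterparts of this fact for resonances of surfaces of infinite area. The purpose of this article is to prove both of their main theorems by simpler means.

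Let $X=\Gamma\backslash\hh$ be a \emph{Schottky surface}, that is, a convex cocompact hyperbolic surface of infinite area without singularities. The resolvent $(\Delta_X-s(1-s))^{-1}$ of its Laplacian continues meromorphically from $\Rea s>1/2$ to $\CC$ as a map $L^2_{\mathrm{comp}}(X)\to H^2_{\mathrm{loc}}(X)$, see \cite{MM,GZ1}. Its poles, each repeated according to the rank of the residue, form the multiset $\mc R(X)$ of \emph{resonances}. They lie in $\{\Rea s\le\delta\}$, where $\delta<1$ is the Hausdorff dimension of the limit set of $\Gamma$. All finite covers of $X$ have the same $\delta$.

The first counting function is
\[
 N_X(r):=\#\{s\in\mc R(X): |s|\le r\}.
\]
Guillop\'e and Zworski \cite{GZ1,GZ2} proved that $N_X(r)\asymp r^2$ for large $r$. Borthwick~\cite{Bo1} used scattering theory to obtain leading constants in terms of the $0$-volume and the total length of the funnel boundaries, both of which scale with the degree of a cover. Jakobson and Naud~\cite{JN} studied congruence covers by means of transfer operators, and Pohl and Soares extended that approach to all covers.

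\begin{thm}[{\cite[Theorem~1.1]{PS}}]\label{thm:counting}
For every Schottky surface $X$ there are $C_1,C_2,r_0>0$ such that every cover $\wt X$ of $X$ of finite degree $d$ satisfies
\begin{enumerate}[{\rm (i)}]
\item $N_{\wt X}(r)\le C_1\,d\,r^2$ for all $r\ge1$,
\item $N_{\wt X}(r)\ge C_2\,d\,r^2$ for all $r\ge r_0$.
\end{enumerate}
\end{thm}

In \cite{PS}, part (i) is reduced to singular value estimates from \cite{GLZ}, and part (ii) is deduced from the wave $0$-trace formula \cite{GZ3} and Fourier estimates for rescaled test functions. We obtain (i) from Hadamard's determinant inequality. For (ii) we use the theorem of Patterson and Perry \cite{PP} that identifies resonances with zeros of the Selberg zeta function $Z$, which is needed for (i) in any case. That theorem also provides topological zeros at $0,-1,-2,\ldots$. They contribute about $d/t$ to $(\log Z)'''(t)$. Since this derivative is exponentially small as $t\to+\infty$, there must be enough resonances to cancel their contribution.

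The same mechanism underlies Lindel\"of's theorem on entire functions of integral order. Perry \cite{Pe} used the divisor of $Z$ to derive a Poisson formula and, from it, lower bounds for resonances. Our last step, splitting the sum over resonances at a radius $r$, is that of Guillop\'e and Zworski \cite{GZ2,GZ3}.

The second counting function is
\[
 M_X(\sigma,T):=\#\{s\in\mc R(X):\Rea s\ge\sigma,\ |\Ima s-T|\le1\}.
\]
Guillop\'e, Lin and Zworski \cite{GLZ} showed that it is $O(T^\delta)$ as $T\to\infty$. Naud~\cite{Na} discovered that the density of resonances is smaller by a power of $T$ when $\sigma>\delta/2$, and Jakobson and Naud~\cite{JN} added a saving in the level for congruence covers. For a fixed surface, Dyatlov~\cite{Dy} obtained the exponent $2(\delta-\sigma)+\eps$ by microlocal methods. Cunningham~\cite{Cu} and Soares~\cite{So2} recently lowered it further, building on the work of Bourgain and Dyatlov \cite{BD} on Fourier decay.

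For arbitrary covers we prove the following. Here $\ell_0$ denotes the length of the shortest periodic geodesic, $\zvol=-2\pi\chi$ is the $0$-volume, $\chi$ is the Euler characteristic, and $\langle z\rangle:=(1+|z|^2)^{1/2}$.

\begin{thm}\label{thm:box}
Let $X$ be a Schottky surface, let $\sigma>\delta/2$ and $0<\tau<\sigma-\delta/2$. There is $C>0$ such that all finite covers $\wt X$ of $X$ and all $T\in\RR$ satisfy
\[
 M_{\wt X}(\sigma,T)\le C\zvol(\wt X)\,e^{-\tau\ell_0(\wt X)}\,\langle T\rangle^{\delta-2\tau}.
\]
\end{thm}

This contains \cite[Theorem~1.2]{PS}, which asserts the same bound with $\tau_1(\sigma)$ and $\tau_2(\sigma)$ in place of $\tau$ and $2\tau$, for some functions $\tau_1,\tau_2\colon\RR\to\RR$ that are strictly concave, strictly increasing and positive on $(\delta/2,\delta]$. Indeed, we may take
\[
 \tau_1(\sigma)=1-e^{\delta/2-\sigma},\qquad \tau_2(\sigma)=2\tau_1(\sigma).
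\]
Taking $\tau$ close to $\sigma-\delta/2$ instead gives Dyatlov's exponent, uniformly over all covers.

Several ingredients of our proof come from earlier work. Applying Jensen's formula to a determinant $\det(1-A_s^2)$, controlled by a mean square of $A_s$, is the strategy of \cite{Na,JN,PS}. Neighborhoods of the limit set of width $1/T$ go back to \cite{GLZ}. Our operator $A_s$ is a variant of the refined transfer operators of \cite{BD,DZ}, which select group elements by size rather than by word length. Magee and Naud~\cite{MN} applied these to covers, using a Jensen disk with a distant center as we do. Lemma~\ref{lem:telescope} is a version of a factorization due to Soares \cite{So1}, see also \cite[Lemma~2.2]{So2}. The simplifications are as follows.

\begin{itemize}
\item The proof in \cite{PS} expands a Hilbert--Schmidt norm into characters and Bergman kernels, and uses three separation lemmas to show that the off-diagonal terms vanish. We only need certain small disks to have \emph{bounded overlap}. One matrix product proves this for the frequency and the cover at once (Lemma~\ref{lem:overlap}), and the mean value inequality then replaces the expansion.
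\item All operators act on one space, which does not depend on $T$. The neighborhood of the limit set only supplies an auxiliary norm. In contrast to \cite{GLZ,Na,PS,So2}, we need no information about its connected components.
\item One eigenvalue estimate (Proposition~\ref{prop:eigen}) controls both terms in Jensen's formula. Hence we do not need traces of iterates, the prime geodesic theorem or the topological pressure.
\end{itemize}

The article is organized as follows. Section~\ref{sec:prelims} states the background results that we quote. These are Sullivan's counting estimates, the divisor of the Selberg zeta function, its expression by the induced representation and as a Fredholm determinant, and the resonances of cylinders. No result of \cite{PS} is used. In Section~\ref{sec:growth} we prove the following growth bound, which is the case of \cite[Proposition~1.4]{PS} required for Theorem~\ref{thm:counting}.

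\begin{prop}\label{prop:growth}
For every non-elementary Schottky surface $X$ there is $C>0$ such that $\log|Z_{\wt X}(s)|\le C\,d\,\langle s\rangle^2$ for every cover $\wt X$ of $X$ of finite degree $d$ and all $s\in\CC$.
\end{prop}

Theorem~\ref{thm:counting} is proved in Section~\ref{sec:proof1}. Theorem~\ref{thm:box} is proved in Section~\ref{sec:proof2}, which depends only on Section~\ref{sec:prelims}.

\section{Preliminaries and Notation}\label{sec:prelims}

We fix $X=\Gamma\backslash\hh$. By $\wt X=\wt\Gamma\backslash\hh$, with $\wt\Gamma\subseteq\Gamma$, we denote an arbitrary finite cover, by $F:=\Gamma/\wt\Gamma$ its set of sheets, and by $d=\#F$ its degree. Constants implied by $\ll$, $\asymp$ and $O$ may depend on $X$ and on the disks chosen below. They never depend on $\wt X$. The open disk in $\CC$ with center $z$ and radius $r$ is $B(z;r)$, and $\vol$ is Lebesgue measure on $\CC$.

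\subsection{Hyperbolic cylinders}

If $X$ is elementary, then it is a cylinder with a core geodesic of some length $\ell$, and $\delta=0$. The resonances of $\wt X$ are the points $-k+2\pi i n/(d\ell)$ with $k\in\N_0$ and $n\in\Z$, each of multiplicity two \cite[Chapter~5]{Bo2}. Comparing $\{|s|\le r\}$ with the concentric squares of side lengths $r$ and $2r$ gives
\[
 2\cdot\frac r2\cdot\frac{d\ell r}{4\pi}\le N_{\wt X}(r)\le 2(r+1)\Big(\frac{d\ell r}{\pi}+1\Big).
\]
Moreover $M_{\wt X}(\sigma,T)=0$ for $\sigma>0$. So both theorems hold for cylinders, and \emph{from now on $X$ is non-elementary}. Then $|\chi(\wt X)|=d\,|\chi(X)|\ge d$ and $\zvol(\wt X)\asymp d$.

\subsection{Schottky groups}

After a conjugation, $\Gamma\subseteq\PSL_2(\RR)$ has the following description \cite[Chapter~15]{Bo2}. It is free on $m\ge2$ generators. Let $S$ consist of these and their inverses. There are open disks $\D_a\subseteq\CC$, $a\in S$, with real centers and pairwise disjoint closures, such that $a$ maps the complement of $\overline{\D_{a^{-1}}}$ in the Riemann sphere onto $\D_a$. Let $\D$ be their union. The limit set $\Lambda$ is a compact $\Gamma$-invariant subset of $\D\cap\RR$. It meets each $\D_a$, for instance in the attracting fixed point of $a$.

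Let $\|\gamma\|$ be the operator norm of the matrix $\gamma$, so that $\log\|\gamma\|^2$ is the hyperbolic distance from $i$ to $\gamma i$. We use two classical estimates of Sullivan \cite{Su}, see also \cite[Chapter~14]{Bo2}. For $R\ge1$ and $0<h\le1$,
\begin{gather}
 \#\{\gamma\in\Gamma:\|\gamma\|^2\le R\}\ll R^\delta,\label{orbit}\\
 \text{$\Lambda$ can be covered by $O(h^{-\delta})$ intervals of length $h$.}\label{covering}
\end{gather}
Each $\gamma\ne\id$ is hyperbolic. If $\ell(\gamma)$ is its translation length, then $\gamma$ has an eigenvalue of modulus $e^{\ell(\gamma)/2}$, whence $\|\gamma\|^2\ge e^{\ell(\gamma)}$.

For a reduced word $\gamma=a_1\cdots a_n\ne\id$ in the letters $S$ put $\D^\gamma:=\D\smallsetminus\D_{a_n^{-1}}$. Applying the letters one by one shows that $\gamma$ maps $\overline{\D^\gamma}\cup\{\infty\}$ into $\D_{a_1}$. In particular $u_\gamma:=\gamma\infty\in\D_{a_1}$ and $v_\gamma:=\gamma^{-1}\infty\in\D_{a_n^{-1}}$ are bounded real numbers. With $c_\gamma$ denoting the lower left entry of $\gamma$, we have
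\begin{equation}\label{bruhat}
 \gamma=\begin{pmatrix}1&u_\gamma\\0&1\end{pmatrix}
 \begin{pmatrix}0&-1/c_\gamma\\c_\gamma&0\end{pmatrix}
 \begin{pmatrix}1&-v_\gamma\\0&1\end{pmatrix}.
\end{equation}
The usual distortion estimates follow at once.

\begin{lem}\label{lem:distortion}
For $\gamma\ne\id$ and $z\in\D^\gamma$ we have $\gamma'(z)\notin(-\infty,0]$ and
\[
 |c_\gamma|\asymp\|\gamma\|,\qquad |\gamma z-u_\gamma|\asymp|\gamma'(z)|\asymp\|\gamma\|^{-2},\qquad|\arg\gamma'(z)|\ll|\Ima z|.
\]
\end{lem}

\begin{proof}
The real diameters of the disks have disjoint closures, so $|z-v_\gamma|\asymp|\Rea z-v_\gamma|\asymp1$. By \eqref{bruhat},
\[
 \gamma z-u_\gamma=-c_\gamma^{-2}(z-v_\gamma)^{-1},\qquad\gamma'(z)=c_\gamma^{-2}(z-v_\gamma)^{-2}.
\]
Both have modulus $\asymp c_\gamma^{-2}$. The first is bounded, so $|c_\gamma|\gg1$, and \eqref{bruhat} gives $\|\gamma\|\asymp|c_\gamma|$. Finally, $\arg\gamma'(z)=-2\arctan\big(\Ima z/(\Rea z-v_\gamma)\big)$.
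\end{proof}

\subsection{Selberg zeta functions}

Let $\lambda$ be the permutation representation of $\Gamma$ on $\CC^F$. By the Venkov--Zograf formula \cite{VZ,FP}, the Selberg zeta function of $\wt X$ is given for $\Rea s>\delta$ by the absolutely convergent product
\[
 Z_{\wt X}(s)=\prod_{[\gamma]}\prod_{k=0}^\infty\det\big(1-\lambda(\gamma)e^{-(s+k)\ell(\gamma)}\big),
\]
where $[\gamma]$ runs over the primitive conjugacy classes of $\Gamma$. Each $\lambda(\gamma)$ has $d$ eigenvalues, all of modulus one. Expanding the logarithms, we get for $\Rea s\ge2$
\begin{equation}\label{euler}
 |\log Z_{\wt X}(s)|\le d\sum_{[\gamma]}\sum_{k\ge0}\sum_{n\ge1}\frac{e^{-(\Rea s+k)n\ell(\gamma)}}{n}
 \le d\,e^{-(\Rea s-2)\ell_0(X)}\,|\log Z_X(2)|.
\end{equation}

By Patterson--Perry \cite{PP} (see also \cite{BJP}), $Z_{\wt X}$ is entire, and its multiset of zeros is the sum of $\mc R(\wt X)$ and the multiset of \emph{topological zeros}. The latter contains $-k$ exactly $(2k+1)|\chi(\wt X)|$ times, for each $k\in\N_0$.

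We count zeros by Jensen's inequality. If $\Phi$ is entire, $\Phi(s_0)\ne0$ and $0<r_1<r_2$, then the number of zeros of $\Phi$ in $\{|s-s_0|\le r_1\}$, with multiplicities, is at most
\begin{equation}\label{jensen}
 \frac1{\log(r_2/r_1)}\Big(\max_{|s-s_0|=r_2}\log|\Phi(s)|-\log|\Phi(s_0)|\Big).
\end{equation}

\subsection{Transfer operators}

Let $\mc H$ be the Hilbert space of square-integrable functions on $\D\times F$ that are holomorphic in the first variable. Put $U_{\id}:=1$, and for $\gamma\ne\id$ define $U_\gamma=U_\gamma(s)$ on $\mc H$ by
\[
 U_\gamma f(z,x):=\begin{cases}\gamma'(z)^sf(\gamma z,\gamma x)&\text{if $z\in\D^\gamma$,}\\0&\text{otherwise.}\end{cases}
\]
Powers are taken with the principal logarithm. They obey the chain rule on the real diameters of the disks, and hence on the disks. Thus, for $a\in S$,
\begin{equation}\label{compose}
 U_\gamma U_a=\begin{cases}U_{a\gamma}&\text{if the word $a\gamma$ is reduced,}\\0&\text{otherwise.}\end{cases}
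\end{equation}
Each $U_a$ is an entire family of trace class operators, and
\begin{equation}\label{fredholm}
 Z_{\wt X}(s)=\det(1-\TO_s),\qquad\text{where }\TO_s:=\sum_{a\in S}U_a
\end{equation}
is the standard transfer operator twisted by $\lambda$; see \cite{FP,JNS}. Fredholm determinants are multiplicative and continuous in the trace norm, they depend holomorphically on holomorphic families, and they equal the product of the eigenvalues \cite[Chapter~3]{Si}.

\section{Proof of Proposition~\ref{prop:growth}}\label{sec:growth}

Write $\D_a=B(z_a;r_a)$. For $a\in S$, $x\in F$ and $k\in\N_0$, let $e_{a,x,k}$ be equal to
\[
 \sqrt{\frac{k+1}{\pi r_a^2}}\,\Big(\frac{z-z_a}{r_a}\Big)^k
\]
on $\D_a\times\{x\}$, and zero elsewhere. These functions form an orthonormal basis of $\mc H$. The function $\TO_se_{a,x,k}=U_ae_{a,x,k}$ is supported on a single sheet. Since $a(\D^a)$ is relatively compact in $\D_a$ and $\log a'$ is bounded on $\D^a$, there are $C,c>0$ independent of $\wt X$ with
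\[
 \|\TO_se_{a,x,k}\|\le e^{C\langle s\rangle-ck}.
\]
By Hadamard's inequality, the modulus of a determinant is at most the product of the norms of the columns. We apply this to the finite sections of $1-\TO_s$ and pass to the limit. By \eqref{fredholm},
\[
 \log|Z_{\wt X}(s)|\le2md\sum_{k\ge0}\log\big(1+e^{C\langle s\rangle-ck}\big).
\]
There are $O(\langle s\rangle)$ terms with $ck\le C\langle s\rangle$, each of size $O(\langle s\rangle)$. The remaining terms add up to $O(1)$. \qed

\section{Proof of Theorem~\ref{thm:counting}}\label{sec:proof1}

\begin{proof}[Proof of Theorem~\ref{thm:counting}(i) (upper bound)]
Apply \eqref{jensen} to $Z_{\wt X}$ with $s_0=2$, $r_1=r+2$ and $r_2=2r_1$. The maximum is at most $O(d\,r^2)$ by Proposition~\ref{prop:growth}, and the term at the center is $O(d)$ by \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}(ii) (lower bound)]
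By Proposition~\ref{prop:growth}, $Z_{\wt X}$ has order at most two. The exponential factors in its Hadamard factorization are therefore exponentials of polynomials of degree at most two, and they disappear when the logarithm is differentiated three times. For real $t\ge3$ this gives
\[
 \frac12(\log Z_{\wt X})'''(t)=\sum_{\zeta\in\mc R(\wt X)}\frac1{(t-\zeta)^3}+|\chi(\wt X)|\sum_{k\ge0}\frac{2k+1}{(t+k)^3}.
\]
The left side is $O(d\,e^{-t\ell_0(X)})$ by \eqref{euler} and Cauchy's estimate on $B(t;1)$. The last sum has at least $t/2$ terms with $t\le k\le2t$, each at least $2t/(3t)^3$, so it is at least $1/(27t)$. Since $|\chi(\wt X)|\ge d$, there is $t_0\ge3$, depending only on $X$, such that
\begin{equation}\label{cancel}
 \sum_{\zeta\in\mc R(\wt X)}|t-\zeta|^{-3}\ge\frac d{54t}\qquad\text{for $t\ge t_0$.}
\end{equation}
Every resonance has $\Rea\zeta\le t/2$, hence $|t-\zeta|\ge\max\{t/2,|\zeta|\}$. Splitting the sum at $|\zeta|=r\ge1$ and using part (i), in which we may assume $C_1\ge1$, we find
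\begin{equation}\label{split}
 \sum_{\zeta\in\mc R(\wt X)}|t-\zeta|^{-3}\le\frac{8N_{\wt X}(r)}{t^3}+3\int_r^\infty\frac{N_{\wt X}(y)}{y^4}\,\mathrm dy
 \le\frac{8N_{\wt X}(r)}{t^3}+\frac{3C_1d}r.
\end{equation}
For $r\ge r_0:=324C_1t_0$ take $t=r/(324C_1)$. The last term of \eqref{split} is then $d/(108t)$. Comparison with \eqref{cancel} yields $N_{\wt X}(r)\ge d\,t^2/864\gg d\,r^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:box}}\label{sec:proof2}

We fix $\theta\in(0,1/2)$ and $b\ge2$, to be chosen in Section~\ref{sec:final} in terms of $\sigma$ and $\tau$. Implied constants may now also depend on $\theta$ and $b$. Given $T\in\RR$ and the cover $\wt X$, we set
\[
 h:=\frac{h_0}{\langle T\rangle},\qquad R:=\frac{e^{\theta\ell_0(\wt X)}}{h},\qquad s_0:=b+iT.
\]
Here $h_0\in(0,1]$ is a small constant. It is fixed in Proposition~\ref{prop:eigen}, and until then no implied constant depends on it. Note that $1/R\le h\le h_0$.

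\subsection{A telescoping sum}

We multiply $1-\TO_s$ by a truncation of its formal inverse $\sum_{\gamma\in\Gamma}U_\gamma$. Let $W:=\{\gamma\in\Gamma:\|\gamma\|^2\le R\}$. For $\gamma\ne\id$ let $\gamma^-$ be the reduced word $\gamma$ with its first letter deleted, and put
\[
 \eps_\gamma:=1_W(\gamma^-)-1_W(\gamma),\qquad G:=\{\gamma\ne\id:\eps_\gamma\ne0\},\qquad A_s:=\sum_{\gamma\in G}\eps_\gamma U_\gamma.
\]
If $\gamma\in G$, then exactly one of $\gamma$ and $\gamma^-$ lies in $W$. Since $\|\gamma^-\|\asymp\|\gamma\|$, this and \eqref{orbit} give
\begin{equation}\label{shell}
 \|\gamma\|^2\asymp R\quad\text{for $\gamma\in G$},\qquad\#G\ll R^\delta.
\end{equation}
For $z\in\D$ we write $G(z):=\{\gamma\in G:z\in\D^\gamma\}$.

\begin{lem}\label{lem:telescope}
The entire function $\Phi(s):=\det(1-A_s^2)$ is the product of $Z_{\wt X}(s)$ and an entire function.
\end{lem}

\begin{proof}
Since $\id\in W$, the operator $Q_s:=\sum_{\gamma\in W}U_\gamma$ is the identity plus an entire family of trace class operators. By \eqref{compose},
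\[
 Q_s(1-\TO_s)=\sum_{\gamma\in W}U_\gamma-\sum_{\gamma\ne\id,\ \gamma^-\in W}U_\gamma=1-A_s.
\]
Hence $\Phi(s)=\det(1+A_s)\det(Q_s)\,Z_{\wt X}(s)$ by \eqref{fredholm}.
\end{proof}

\subsection{Overlap Lemma}

The next lemma is the only place where the meaning of $\ell_0(\wt X)$ is used.

\begin{lem}\label{lem:overlap}
Let $(z,x)\in\D\times F$. Every point of $\CC\times F$ lies in $B(\gamma z;h)\times\{\gamma x\}$ for only $O(1)$ elements $\gamma\in G(z)$.
\end{lem}

\begin{proof}
Suppose that the sets belonging to two distinct elements $\beta,\gamma\in G(z)$ meet, and let $g:=\gamma^{-1}\beta$. Multiplying out \eqref{bruhat} gives
\[
 g=\begin{pmatrix}1&v_\gamma\\0&1\end{pmatrix}
 \begin{pmatrix}c_\beta/c_\gamma&0\\c_\beta c_\gamma(u_\gamma-u_\beta)&c_\gamma/c_\beta\end{pmatrix}
 \begin{pmatrix}1&-v_\beta\\0&1\end{pmatrix}.
\]
By Lemma~\ref{lem:distortion} and \eqref{shell} we have $c_\beta^2\asymp c_\gamma^2\asymp R$ and $|u_\gamma-u_\beta|\le2h+O(1/R)$. Therefore
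\[
 \|g\|\ll1+Rh\ll e^{\theta\ell_0(\wt X)}.
\]
On the other hand $gx=x$, so $g$ is conjugate to a non-trivial element of $\wt\Gamma$, and $e^{\ell_0(\wt X)}\le e^{\ell(g)}\le\|g\|^2$. Thus $\|g\|\ll\|g\|^{2\theta}$. As $2\theta<1$, it follows that $\|g\|\ll1$. Since $\Gamma$ is discrete, each $\gamma$ leaves only $O(1)$ possibilities for $\beta=\gamma g$.
\end{proof}

\subsection{Bounds on eigenvalues}

Let $\mu_j(s)$ be the non-zero eigenvalues of $A_s$ on $\mc H$, repeated according to their algebraic multiplicities.

\begin{prop}\label{prop:eigen}
If $h_0$ is sufficiently small in terms of $X$ and $b$, then
\begin{enumerate}[{\rm (i)}]
\item $|\mu_j(s_0)|\le1/2$ for all $j$,
\item $\sum_j|\mu_j(s)|^2\ll d\,h^{-\delta}R^{\delta-2\Rea s}$ whenever $|s-s_0|\le b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z\in\D$ and $\gamma\in G(z)$, and pick $\xi\in\Lambda\cap\D^\gamma$. By Lemma~\ref{lem:distortion} and \eqref{shell}, both $\gamma z$ and $\gamma\xi\in\Lambda$ are within $O(1/R)$ of $u_\gamma$. So $\dist(\gamma z,\Lambda)\le\kappa h$ for a constant $\kappa$ depending only on $X$. Put
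\[
 \Omega:=\{w\in\CC:\dist(w,\Lambda)<(\kappa+1)h\}.
\]
For small $h_0$ we have $\overline\Omega\subseteq\D$. By the choice of $\kappa$ and by \eqref{covering},
\begin{equation}\label{omega}
 B(\gamma z;h)\subseteq\Omega\quad\text{for $\gamma\in G(z)$},\qquad\vol(\Omega)\ll h^{2-\delta}.
\end{equation}
The open set $\Omega$ meets every disk $\D_a$, so no non-zero element of $\mc H$ vanishes on all of $\Omega\times F$. If $z\in\Omega$ and $|s-s_0|\le b$, then $0\le\Rea s\le 2b$ and $|\Ima s|\,|\Ima z|\ll\langle T\rangle h\le1$. For such $z$ and $s$, Lemma~\ref{lem:distortion} and \eqref{shell} give
\begin{equation}\label{weight}
 |\gamma'(z)^s|=|\gamma'(z)|^{\Rea s}e^{-\Ima s\,\arg\gamma'(z)}\ll R^{-\Rea s}\qquad\text{for $\gamma\in G(z)$.}
\end{equation}

(i) Every $f\in\mc H$ is bounded on $\Omega\times F$, and \eqref{shell}, \eqref{omega} and \eqref{weight} imply
\[
 \sup_{\Omega\times F}|A_{s_0}f|\ll R^{\delta-b}\sup_{\Omega\times F}|f|.
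\]
Taking an eigenfunction for $f$ shows that $|\mu_j(s_0)|\ll R^{\delta-b}\le1/R\le h_0$. We fix $h_0$ so small that (i) holds.

(ii) Let $\|\cdot\|_\Omega$ be the norm of $L^2(\Omega\times F)$. Let $f\in\mc H$ and $(z,x)\in\Omega\times F$. We use first the Cauchy--Schwarz inequality, then \eqref{shell}, \eqref{weight} and the mean value inequality, and finally Lemma~\ref{lem:overlap} with \eqref{omega}:
\begin{equation}\label{pointwise}
\begin{aligned}
 |A_sf(z,x)|^2&\le\Big(\sum_{\gamma\in G(z)}|\gamma'(z)^s|^2\Big)\Big(\sum_{\gamma\in G(z)}|f(\gamma z,\gamma x)|^2\Big)\\
 &\ll R^{\delta-2\Rea s}\sum_{\gamma\in G(z)}\frac1{\pi h^2}\int_{B(\gamma z;h)}|f(w,\gamma x)|^2\dvol(w)\\
 &\ll R^{\delta-2\Rea s}\,h^{-2}\,\|f\|_\Omega^2.
\end{aligned}
\end{equation}
Let $E\subseteq\mc H$ be a finite sum of generalized eigenspaces of $A_s$ for non-zero eigenvalues. Then $E$ is finite-dimensional, and $\|\cdot\|_\Omega$ is a Hilbert norm on it. Choose a basis $f_1,\ldots,f_n$ of $E$ that is orthonormal for this norm and in which $A_s|_E$ is triangular. The eigenvalues of $A_s|_E$ are the diagonal entries, and the $j$-th of these has modulus at most $\|A_sf_j\|_\Omega$. Now \eqref{pointwise} bounds the norm of the linear functional $f\mapsto A_sf(z,x)$ on $E$, so
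\[
 \sum_{j=1}^n|A_sf_j(z,x)|^2\ll R^{\delta-2\Rea s}h^{-2}.
\]
Integrating over $\Omega\times F$, which has measure $O(d\,h^{2-\delta})$, we obtain
\[
 \sum_{j=1}^n\|A_sf_j\|_\Omega^2\ll d\,h^{-\delta}R^{\delta-2\Rea s}.
\]
This bound does not depend on $E$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}\label{sec:final}

We may assume $\sigma\le\delta$, since otherwise $M_{\wt X}(\sigma,T)=0$. Choose $\sigma_0$ with $\delta/2+\tau<\sigma_0<\sigma$, and put $\theta:=\tau/(2\sigma_0-\delta)\in(0,1/2)$. Choose $b\ge2$ so large that
\[
 r_1:=\sqrt{(b-\sigma)^2+1}<r_2:=b-\sigma_0.
\]
These choices are independent of $\wt X$ and $T$. The box $[\sigma,\delta]+i[T-1,T+1]$ lies in $\{|s-s_0|\le r_1\}$. By Lemma~\ref{lem:telescope}, $M_{\wt X}(\sigma,T)$ is at most the number of zeros of $\Phi(s)=\prod_j(1-\mu_j(s)^2)$ in this disk.

For all $s$ we have $\log|\Phi(s)|\le\sum_j|\mu_j(s)|^2$. Proposition~\ref{prop:eigen}(i) gives $\Phi(s_0)\ne0$ and $-\log|\Phi(s_0)|\le2\sum_j|\mu_j(s_0)|^2$. On $\{|s-s_0|\le r_2\}$ we have $\Rea s\ge\sigma_0$. Hence \eqref{jensen} and Proposition~\ref{prop:eigen}(ii) yield
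\[
 M_{\wt X}(\sigma,T)\ll d\,h^{-\delta}R^{\delta-2\sigma_0}=d\,e^{-\tau\ell_0(\wt X)}\Big(\frac{\langle T\rangle}{h_0}\Big)^{2(\delta-\sigma_0)},
\]
with an implied constant depending only on $X$, $\sigma$ and $\tau$. Since $2(\delta-\sigma_0)<\delta-2\tau$ and $d\ll\zvol(\wt X)$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{Bo1}
D.~Borthwick.
\newblock Sharp geometric upper bounds on resonances for surfaces with hyperbolic ends.
\newblock {\em Anal. PDE}, 5(3):513--552, 2012.

\bibitem{Bo2}
D.~Borthwick.
\newblock {\em Spectral theory of infinite-area hyperbolic surfaces}, 2nd edition.
\newblock Progr. Math. 318, Birkh\"auser, 2016.

\bibitem{BJP}
D.~Borthwick, C.~Judge, and P.~Perry.
\newblock Selberg's zeta function and the spectral geometry of geometrically finite hyperbolic surfaces.
\newblock {\em Comment. Math. Helv.}, 80(3):483--515, 2005.

\bibitem{BD}
J.~Bourgain and S.~Dyatlov.
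\newblock Fourier dimension and spectral gaps for hyperbolic surfaces.
\newblock {\em Geom. Funct. Anal.}, 27(4):744--771, 2017.

\bibitem{Cu}
T.~Cunningham.
\newblock Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps.
\newblock arXiv:2602.20392, 2026.

\bibitem{Dy}
S.~Dyatlov.
\newblock Improved fractal Weyl bounds for hyperbolic manifolds.
\newblock {\em J. Eur. Math. Soc.}, 21(6):1595--1639, 2019.

\bibitem{DZ}
S.~Dyatlov and M.~Zworski.
\newblock Fractal uncertainty for transfer operators.
\newblock {\em Int. Math. Res. Not.}, 2020. arXiv:1710.05430.

\bibitem{FP}
K.~Fedosova and A.~Pohl.
\newblock Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy.
\newblock {\em Selecta Math. (N.S.)}, 26(1):Paper No. 9, 2020.

\bibitem{GLZ}
L.~Guillop\'e, K.~Lin, and M.~Zworski.
\newblock The Selberg zeta function for convex co-compact Schottky groups.
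\newblock {\em Commun. Math. Phys.}, 245(1):149--176, 2004.

\bibitem{GZ1}
L.~Guillop\'e and M.~Zworski.
\newblock Upper bounds on the number of resonances for non-compact Riemann surfaces.
\newblock {\em J. Funct. Anal.}, 129(2):364--389, 1995.

\bibitem{GZ2}
L.~Guillop\'e and M.~Zworski.
\newblock Scattering asymptotics for Riemann surfaces.
\newblock {\em Ann. of Math. (2)}, 145(3):597--660, 1997.

\bibitem{GZ3}
L.~Guillop\'e and M.~Zworski.
\newblock The wave trace for Riemann surfaces.
\newblock {\em Geom. Funct. Anal.}, 9(6):1156--1168, 1999.

\bibitem{JN}
D.~Jakobson and F.~Naud.
\newblock Resonances and density bounds for convex co-compact congruence subgroups of $\mathrm{SL}_2(\mathbb Z)$.
\newblock {\em Israel J. Math.}, 213(1):443--473, 2016.

\bibitem{JNS}
D.~Jakobson, F.~Naud, and L.~Soares.
\newblock Large degree covers and sharp resonances of hyperbolic surfaces.
\newblock {\em Ann. Inst. Fourier}, 70(2):523--596, 2020. arXiv:1710.05666.

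\bibitem{MN}
M.~Magee and F.~Naud.
\newblock Explicit spectral gaps for random covers of Riemann surfaces.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 132:137--179, 2020.

\bibitem{MM}
R.~Mazzeo and R.~Melrose.
\newblock Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature.
\newblock {\em J. Funct. Anal.}, 75(2):260--310, 1987.

\bibitem{Na}
F.~Naud.
\newblock Density and location of resonances for convex co-compact hyperbolic surfaces.
\newblock {\em Invent. Math.}, 195(3):723--750, 2014.

\bibitem{PP}
S.~Patterson and P.~Perry.
\newblock The divisor of Selberg's zeta function for Kleinian groups.
\newblock {\em Duke Math. J.}, 106(2):321--390, 2001.

\bibitem{Pe}
P.~Perry.
\newblock A Poisson summation formula and lower bounds for resonances in hyperbolic manifolds.
\newblock {\em Int. Math. Res. Not.}, (34):1837--1851, 2003.

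\bibitem{PS}
A.~Pohl and L.~Soares.
\newblock Density of resonances for covers of Schottky surfaces.
\newblock {\em J. Spectr. Theory}, 10(3):1053--1101, 2020. arXiv:1807.00299.

\bibitem{Si}
B.~Simon.
\newblock {\em Trace ideals and their applications}, 2nd edition.
\newblock Math. Surveys Monogr. 120, Amer. Math. Soc., 2005.

\bibitem{So1}
L.~Soares.
\newblock Improved fractal Weyl bounds for convex cocompact hyperbolic surfaces and large resonance-free regions.
\newblock arXiv:2301.03023, 2023.

\bibitem{So2}
L.~Soares.
\newblock Resonance counting and spectral gaps for hyperbolic surfaces via Fourier decay.
\newblock arXiv:2610.17276, 2026.

\bibitem{Su}
D.~Sullivan.
\newblock The density at infinity of a discrete group of hyperbolic motions.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 50:171--202, 1979.

\bibitem{VZ}
A.~Venkov and P.~Zograf.
\newblock On analogues of the Artin factorization formulas in the spectral theory of automorphic functions connected with induced representations of Fuchsian groups.
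\newblock {\em Math. USSR Izv.}, 21:435--443, 1983.

\end{thebibliography}

\end{document}
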